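# Cosmic Equilibration without Symmetry: No-Hair Theorems from the Second Law on Cosmological Horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carroll and Chatwin-Davies argued that a Robertson-Walker or Bianchi I universe whose generalized entropy rises to a finite maximum must approach de Sitter space. We prove such a theorem with no symmetry assumption. Consider a 1+3-dimensional cosmology of bounded geometry whose expansion rates are mutually comparable. If its light cones have bounded entropy and the Generalized Second Law holds locally on event horizons, then the geometry around almost every comoving observer converges to that of de Sitter space. The limiting horizon entropy fixes the Hubble constant. We use no field equations, energy condition, or smallness assumption, and "almost every" cannot be replaced by "every." Separately, we prove the original Bianchi I theorem in all dimensions and for non-diagonal metrics, without its assumptions of unbounded and monotonic expansion.

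## I. Introduction

A universe with a positive cosmological constant is expected to forget how it began. Wald proved this for initially expanding Bianchi cosmologies, apart from some of type IX, using Einstein's equation and energy conditions [1]. For inhomogeneous solutions there are theorems near de Sitter space [2], in 1+2 dimensions [3], and under symmetries with two-dimensional orbits [4, 5]. Energy conditions also yield area laws for cosmological horizons [6] and uniqueness theorems for de Sitter space [7], once de Sitter asymptotics are assumed.

Carroll and Chatwin-Davies proposed that this loss of memory is thermodynamic. Their main result uses the Q-screens of Bousso and Engelhardt [8] in place of field equations [9]:

**Theorem I.1 (Carroll and Chatwin-Davies).** *Let a Bianchi I spacetime with scale factors $a_i(t)$, in 1+2 or 1+3 dimensions, have constant entropy per comoving volume. Suppose that the cuts of globally maximal generalized entropy on an observer's past light cones form a past Q-screen that obeys the Generalized Second Law (GSL). Assume that (i) $a_i\to\infty$, (ii) the screen is eventually timelike and reaches future infinity, (iii) eventually $\dot a_i>0$, and (iv) the entropy on the screen has a finite limit. Then the spacetime is asymptotically de Sitter.*

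Homogeneity is a hypothesis here, although its emergence is much of what a no-hair theorem should explain. We know of no entropic no-hair theorem that removes it. One obstacle is that a horizon in equilibrium can enclose hair, such as a star. Another is that, without an energy condition, a horizon with zero expansion can still shear.

In this paper we overcome both obstacles. Each horizon can produce only a finite amount of entropy, so around almost every observer all the neighboring horizons approach equilibrium together. In the limit, every light ray generates a horizon with zero expansion. The shear of these horizons defines a spin-2 field on each celestial sphere. We show that this field is smooth, and that the topology of the sphere then forces it to vanish.

Section II formulates the GSL for horizons that need not be smooth. In Sec. III we strengthen Theorem I.1 within the Bianchi I class. Section IV, which is independent of Sec. III, contains the theorem without symmetry. We discuss its scope in Sec. V and give examples in Appendix A.

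## II. The generalized second law for cosmological horizons

The generalized entropy of a closed spacelike surface of codimension two and area $A$ is

$$S_{\rm gen}=\frac{A}{4G}+S_{\rm matter}. \tag{1}$$

In the fluid model of [9], $S_{\rm matter}$ is a constant $s\ge0$ times the enclosed comoving volume. The *quantum expansion* is the rate of change of $4GS_{\rm gen}$, per unit area, when a small piece of the surface moves along a normal light ray. A *Q-screen* is a hypersurface foliated by surfaces, called leaves, on which one quantum expansion vanishes. Section III uses the screen formed by the maximal cuts of an observer's past light cones.

Without symmetry, light cones have caustics and a smooth screen need not exist, so we work with event horizons instead. The GSL for such horizons states that the quantum expansion is nonnegative along each generator [10, 11]. To express this for nonsmooth horizons, take

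$$ds^2=e^{2\omega(t,x)}\left(-dt^2+h_t\right) \tag{2}$$

on $\mathcal M=[0,\infty)\times\Sigma$, where $h_t$ is a Riemannian metric on a connected 3-manifold $\Sigma$. The *observer* $\xi\in\Sigma$ is the worldline $x=\xi$, which need not be geodesic. Its event horizon is the graph $t=F_\xi(x)$, where

$$F_\xi(x)=\sup\{t:\ (t,x)\text{ is in the chronological past of the observer }\xi\}.$$

In our setting $F=F_\xi$ will be locally Lipschitz, with $|\nabla F|=1$ almost everywhere. Define

$$\rho=e^{2\omega}\sqrt{\det h},\qquad \mu_\xi=\partial_i\!\left(\rho\,h^{ij}\partial_jF\right), \tag{3}$$

where $\omega$ and $h$ are evaluated at $t=F(x)$ and the divergence is distributional. On a smooth piece of horizon the generator is $k=\partial_t+\nabla F$, and $\rho\,d^3x=dA\,dt$. Hence $\mu_\xi=\theta\rho$ there, with $\theta$ the expansion of $k$. This divergence form of the area law follows Minguzzi [12].

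Suppose that the matter entropy grows at a rate of at most $\delta(t)/4G$ per unit horizon area, where $\delta\geq 0$ is nonincreasing and integrable. The GSL then gives

$$\mu_\xi\ \ge\ -\delta(F_\xi)\,\rho . \tag{4}$$

This is the only consequence of the GSL that we use. In the fluid model the horizon moves inward through the fluid, so one can take $\delta=0$. Horizons are semiconvex and their creases contribute positively to $\mu_\xi$, so it suffices that $\theta\ge-\delta$ almost everywhere [12, 13].

The expression (3) is linear in $\nabla F$, with coefficients that involve no derivatives of $F$. Therefore:

> $(\ast)$ If uniformly Lipschitz functions $F_j$ converge locally uniformly, and the metrics converge smoothly, then the distributions (3) converge.

In particular, Q-screens can supply (4). Quantum focusing [14] makes the quantum expansion of a light cone nonnegative to the past of its leaf. If the leaves recede to $t=\infty$, then $(\ast)$ passes the inequality from the cones to the horizon.

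## III. A cosmic no-hair theorem for general Bianchi I spacetimes

Consider

$$ds^2=-dt^2+h_{ij}(t)\,dx^idx^j,\qquad t>t_0,\quad x\in\mathbb R^d,\quad d\ge2, \tag{5}$$

with $h(t)$ any smooth positive-definite matrix. Write $|p|_t=(h^{ij}(t)p_ip_j)^{1/2}$. Label the generators of the past light cone of $(T,0)$ by their conserved momenta $p$, normalized to lie on the Euclidean unit sphere. They are the curves $x=\nabla_pu$, where

$$u(t,T,p)=\int_t^T|p|_{t'}\,dt' .$$

Thus each constant-$t$ section bounds a centrally symmetric convex body $K(t,T)$ with support function $u$.

The Euclidean area element of this section is $f\,dp$, with $f=\det(\nabla_p^2u|_{p^\perp})$. Since each $|p|_{t'}$ has positive Hessian on $p^\perp$, the function $f$ is positive and increases with $T$. The proper area element is $J\,dp$, with $J=\sqrt{\det h}\,|p|_tf$. A general cut $t=\tau(p)$ therefore has

$$4GS_{\rm gen}=\int\Gamma(\tau(p),T,p)\,dp,\qquad \Gamma(t,T,p)=J+4Gs\int_t^T|p|_{t'}f(t',T,p)\,dt' . \tag{6}$$

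**Theorem III.1.** *Let the spacetime (5) have entropy $s\ge0$ per comoving volume. Suppose that for all large $T$ the past light cone of $(T,0)$ has a cut $t=\tau(T,p)$ of globally maximal generalized entropy, with $\tau$ continuous, and that*

1. *$\tau(T,p)\to\infty$ as $T\to\infty$ for each $p$;*
2. *the entropies of these cuts are bounded.*

*Then the entropies tend to a limit $S_{\max}$, and there are a function $a(t)$, a positive-definite matrix $h_*$, and a constant $H>0$ such that*

$$\frac{h(t)}{a(t)^2}\to h_*,\qquad \frac{\dot a}{a}\to H,\qquad S_{\max}=\frac{\Omega_{d-1}}{4GH^{d-1}},$$

*where $\Omega_{d-1}$ is the area of the unit sphere.*

**Notes:** Assumptions (i) and (iii) of Theorem I.1 are absent, and the screen need not be timelike. In [9], the anisotropy $b$ is shown to converge by passing from $|b'|<1/|\eta|$ to $b'=O(|\eta|^{\epsilon-1})$ in conformal time $\eta$. That step does not follow, and our proof replaces it. We use Firey's entropy for convex bodies [15], with a coercivity estimate of the kind used in [16]. Standard facts about convex bodies are in [17].

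**Proof:** We show in turn that the horizon's area element, its shape, and the metric converge.

### 1. Showing that the area element converges

The functional (6) contains no derivatives of $\tau$. Hence $\tau(T,p)$ maximizes $\Gamma(\cdot,T,p)$ for each $p$, since otherwise a deformation near that generator would raise the entropy. The maximum $M(T,p)$ increases with $T$ to

$$J_*(p)=\sup_t\Gamma(t,\infty,p)>0.$$

By monotone convergence, $A_*:=\int J_*\,dp=4GS_{\max}<\infty$.

For fixed $p$, every large $t$ equals $\tau(T,p)$ for some $T>t$. Then

$$J_*(p)\ge\Gamma(t,\infty,p)\ge M(T,p)\ge M(t,p),$$

so $\Gamma(t,\infty,p)\to J_*(p)$. Wherever $J_*$ is finite, the matter term in (6) is the tail of a convergent integral. Thus $J_t:=J(t,\infty,\cdot)$ satisfies

$$J_t\le J_*,\qquad J_t\to J_*\ \text{ in }L^1. \tag{7}$$

The bodies $K(t,T)$ grow with $T$ and have bounded area, so they converge to a bounded body $K_t$, whose boundary is the event horizon. From now on, $u$ and $f$ are taken at $T=\infty$. The surface area measure is weakly continuous in the body, so that of $K_t$ is $dS(K_t)=f\,dp$. The proper area $A=\int J_t\,dp$ and the coordinate volume $V$ obey

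$$V=\frac1d\int uf\,dp\to0,\qquad \dot V=-\frac{A}{\sqrt{\det h}}. \tag{8}$$

### 2. Showing that the shape converges

Set $a=V^{-1/d}$ and $n=\log a$. The body $\hat K_t=aK_t$ has unit volume and support function $\hat u=au$. Introduce the probability measures

$$m_t=\frac{J_t\,dp}{A},\qquad m_*=\frac{J_*\,dp}{A_*},\qquad \nu_t=\frac1d\,\hat u\,dS(\hat K_t).$$

Let $w=-\partial_n\log u=|p|_t/(u\dot n)$. Equation (8) gives $m_t=w\,\nu_t$, and consequently

$$\int w\,dm_t=1+\Delta,\qquad \Delta:=\int(w-1)^2d\nu_t,\qquad \|m_t-\nu_t\|_{L^1}\le\sqrt\Delta .$$

Define Firey's entropy $E=\int\log\hat u\,dm_*$. By (7), $m_*\ge(A/A_*)m_t$, so

$$\frac{dE}{dn}=1-\int w\,dm_*\ \le\ 1-\frac{A}{A_*}(1+\Delta),\qquad \frac A{A_*}\to1. \tag{9}$$

Choose $b>0$ so that every band $\{|p\cdot e|<b\}$, with $e$ a unit vector, has $m_*$-measure at most $1/(2d)$. Let $r$ and $R$ be the minimum and maximum of $\hat u$. Then $\hat u\ge R|p\cdot e|$ for some $e$, and unit volume requires $2r(2R)^{d-1}\ge1$. Hence

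$$E\ge\left(1-\tfrac1{2d}\right)\log(bR)+\tfrac1{2d}\log r\ \ge\ \tfrac12\log R-C. \tag{10}$$

So $E$ is bounded below, and an upper bound on $E$ confines $\hat K_t$ to a compact family of bodies.

**Lemma III.2.** *There is an ellipsoid $K_*$, with support function $u_*\propto J_*^{-1/d}$, such that $\hat K_{t_j}\to K_*$ whenever $t_j\to\infty$ and $\Delta(t_j)\to0$.*

**Proof:** Such sequences exist, since otherwise (9) would send $E$ to $-\infty$. Along one of them, $\nu_t\to m_*$ in $L^1$. The body $\hat K_t$ lies in a slab of half-width $r$, so its volume is at most $r$ times its Euclidean area. This gives

$$\frac1d\le\int\frac r{\hat u}\,d\nu_t\le\frac1{2d}+o(1)+\frac{r}{bR}.$$

Thus $R/r$ is bounded, and a subsequence converges to a body with support function $u_*$.

Now $(w\hat u)^2=(a/\dot n)^2|p|_t^2$ is a quadratic form, and $w\to1$ in measure. So $u_*^2$ is a quadratic form and the limit is an ellipsoid. For an ellipsoid, $u_*\,dS$ is proportional to $u_*^{-d}dp$. It is also proportional to $\lim\nu_t=m_*$. Together with unit volume, this determines the limit uniquely. ∎

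Given $\epsilon>0$, the lemma shows that at late times $\Delta$ is bounded away from zero whenever $E\ge E(K_*)+\epsilon$. By (9), $E$ then decreases at a definite rate in $n$. Hence $\limsup E\le E(K_*)$.

Let $K$ be any limit point of $\hat K_t$, with support function $u_K$ and polar body $K^\circ$. Jensen's inequality gives

$$0\ge\int\log\frac{u_K}{u_*}\,dm_*\ge-\frac1d\log\int\left(\frac{u_*}{u_K}\right)^{d}dm_*=-\frac1d\log\frac{{\rm vol}\,K^\circ}{{\rm vol}\,K_*^\circ}\ge0 .$$

The last step is the Blaschke-Santaló inequality: among symmetric bodies of given volume, ellipsoids have the largest polar volume. Equality in Jensen's inequality forces $u_K/u_*$ to be constant, so $K=K_*$. By (10), $\hat K_t\to K_*$.

### 3. Showing that the metric converges

With $\hat h=h/a^2$ we have

$$J_t\,dp=\left(\det\hat h\ \hat h^{ij}p_ip_j\right)^{1/2}dS(\hat K_t).$$

The left side tends to $(A_*/d)\,u_*\,dS(K_*)$, and $dS(\hat K_t)\to dS(K_*)$ weakly. The norms on the right are therefore bounded, and their only limit point is $(A_*/d)u_*$. So $(\det\hat h)\hat h^{-1}$ has a positive-definite limit. Its determinant is $(\det\hat h)^{d-1}$, so $\hat h$ has a positive-definite limit $h_*$ as well.

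In the metric $h_*$, the body $K_*$ is a round ball. Call its radius $1/H$. Then $A_*=\Omega_{d-1}H^{1-d}$, and (8) gives $\dot a/a=A/(d\sqrt{\det\hat h})\to H$. □

## IV. A cosmic no-hair theorem without symmetry

We return to the metric (2). Let $d_t$ and $B_t(x,r)$ denote distances and balls for $h_t$. Two geometric assumptions replace homogeneity. The first prevents structure from forming on arbitrarily short scales. The second says that the expansion rates at different points and in different directions are comparable. It allows power-law and decelerating expansion.

**Theorem IV.1.** *Let $\mathcal M$ have the smooth metric (2), and assume the following.*

- **(a)** *Each $h_t$ is complete, with injectivity radius bounded below uniformly in $t$. The curvature of $h_t$, the fields $\partial_t^{j+1}h$ and $\partial_t^j\omega$ for $j\ge0$, and each of their spatial covariant derivatives are bounded on $\mathcal M$.*
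- **(b)** *There are a smooth nondecreasing function $N(t)\to\infty$ and a constant $q\ge1$ with $\dot N\,h_t\le\frac12\partial_th_t\le q\dot N\,h_t$.*
- **(c)** *For one observer $\xi_0$, the constant-$t$ sections of its past light cones have uniformly bounded area.*
- **(d)** *The GSL, in the form (4), holds on every observer's event horizon.*

*Then every observer has an event horizon, which lies within a fixed distance of it. For all $\xi$ outside a meager set of zero volume in $\Sigma$, there is a constant $H=H(\xi)>0$ such that, for every $R$,*

$$\sup_{B_t(\xi,R)}\left|R_{abcd}-H^2(g_{ac}g_{bd}-g_{ad}g_{bc})\right|\to0\qquad\text{as }t\to\infty. \tag{11}$$

*The covariant derivatives of the curvature tend to zero in the same sense, and the horizon entropy $A/4G$ tends to $\pi/GH^2$.*

**Notes:** Norms are taken in $dt^2+h_t$, and limits of areas disregard a set of times of measure zero. Assumption (c) holds if one observer has a Q-screen with globally maximal leaves of bounded entropy, as in Theorem I.1.

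**Proof:** There are five parts. The first two produce late-time limits in which all horizons are in equilibrium. The last three show that such a limit has constant curvature.

### 1. Showing that the expansion is exponential

**Lemma IV.2.** *There are $\beta,C>0$ such that, for $t'\ge t$,*

$$h_{t'}\ge e^{2(N(t')-N(t))}h_t,\qquad N(t')-N(t)\ge\beta(t'-t)-C. \tag{12}$$

**Proof:** The first inequality is (b) integrated. For the second, it suffices to find $\lambda$ with $N(t+\lambda)-N(t)\ge1/q$ for all large $t$. Suppose there is none. For every large $\lambda$ there are then arbitrarily large $t$ with $h_{t+\lambda}\le e^2h_t$.

The time-$t$ section $\Omega$ of $I^-(t+\lambda,\xi_0)$ lies between $B_t(\xi_0,\lambda/e)$ and $B_t(\xi_0,\lambda)$. Choose $t_1<t$ with $e^{N(t)-N(t_1)}=(\lambda/e)^{1/q}$. By (b),

$$B_{t_1}(\xi_0,1)\subset\Omega\subset B_{t_1}(\xi_0,\lambda).$$

When $t$ is large, so is $t_1$, and the complement of $\Omega$ also contains a unit $h_{t_1}$-ball.

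Slide a ball of fixed small radius from inside $\Omega$ to outside. At some position $\Omega$ fills half of it. By (a) and the relative isoperimetric inequality, $\partial\Omega$ has $h_{t_1}$-area at least some $c>0$ independent of $\lambda$. Its $h_t$-area is then at least $c(\lambda/e)^{2/q}$, which contradicts (c) for large $\lambda$. ∎

Fix an observer and times $t_j\to\infty$. By (a) and Cheeger-Gromov compactness [18], a subsequence of the fields $(h_{t_j+t},\omega(t_j+t,\cdot))$, based at that observer, converges smoothly on compact sets after time-independent diffeomorphisms. The functions $N(t_j+t)-N(t_j)$ are uniformly Lipschitz, so we may take them to converge too. We call the result a *limit spacetime*. It has the form (2) on some $\mathbb R\times\Sigma'$, and it satisfies (a) and (12) at all real times.

In $\mathcal M$ or a limit spacetime, let $(t,c(t))$ be a future-inextendible causal curve. By (12), the $h_t$-length of $c$ after time $t$ is at most $D=e^C/\beta$. So $c$ converges to a point $\xi$, its *endpoint*, which is characterized by

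$$d_t(c(t),\xi)\le D\quad\text{for all }t\text{ along the curve}. \tag{13}$$

In $\mathcal M$, statements about $F_\xi$ below refer to the region $F_\xi>1$.

**Lemma IV.3.**

1. *$F_\xi(x)\ge t$ if and only if some causal curve from $(t,x)$ has endpoint $\xi$.*
2. *Away from $\xi$, the function $F_\xi$ is finite, proper and locally Lipschitz, with $|\nabla F_\xi|=1$ almost everywhere. If $F_\xi(x)=t$, it is 1-Lipschitz for $h_{t+1}$ on $B_{t+1}(x,1)$.*
3. *$F_\xi(x)$ is continuous in $(\xi,x)$. After subtraction of $t_j$, it is also continuous under convergence to a limit spacetime.*

**Proof:** If $F_\xi(x)\ge t$, there are causal curves from $(t-1/j,x)$ with endpoint $\xi$. A subsequence converges, and (13) is preserved.

Conversely, let $c$ start at $(t_1,x)$ and have endpoint $\xi$. We show that any head start $\epsilon>0$ allows one to reach the observer. Define $\ell$ by $\ell(t_1-\epsilon)=\epsilon$ and $\dot\ell=N(t+\epsilon)-N(t)$. The curve $\tilde c(t)=c(t+\ell(t))$ leaves $x$ at time $t_1-\epsilon$. Since $\ell\ge\epsilon$, its speed is at most

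$$(1+\dot\ell)\,e^{N(t)-N(t+\ell)}\le(1+\dot\ell)\,e^{-\dot\ell}\le1 .$$

Moreover, $\ell(t)\ge\epsilon\,(N(t)-N(t_1))\to\infty$. By (13), a path of $h_{t+\ell}$-length at most $D$ joins $\tilde c(t)$ to $\xi$. Once $\ell>D$, this path can be traversed at speed less than one during $[t,t+\ell]$. This proves statement 1.

It follows that $\{F_\xi\ge t\}\subset\bar B_t(\xi,D)$. Since $h_t$ is nondecreasing, $F_\xi(x)\ge t$ implies $F_\xi(y)\ge t-d_t(x,y)$. These two facts give finiteness, properness, the Lipschitz bound and $|\nabla F_\xi|\le1$. Along the curve in statement 1 we have $F_\xi(c(t'))\ge t'$, which gives $|\nabla F_\xi|\ge1$.

For statement 3, lower semicontinuity holds because a compact timelike curve stays timelike under small perturbations. Upper semicontinuity follows from statement 1 by taking limits of curves that satisfy (13). ∎

### 2. Showing that neighboring horizons equilibrate together

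Let $A_\xi(t)$ be the area of the horizon section $\{F_\xi=t\}$ in $\mathcal M$. For compactly supported Lipschitz $\varphi$, the coarea formula gives

$$\int\varphi(F_\xi)\rho\,d^3x=\int\varphi A_\xi\,dt,\qquad \int\varphi(F_\xi)\,d\mu_\xi=-\int\dot\varphi A_\xi\,dt. \tag{14}$$

The horizon after time $t$ lies over $\bar B_t(\xi,D)$, so (a) bounds $\int_t^{t+1}A_\xi$ uniformly. In particular, $\int^\infty\delta A_\xi\,dt<\infty$.

Take $\varphi=1$ on $[3,T]$, falling linearly to zero at $2$ and $T+1$. By (14), the nonnegative measure $\mu_\xi+\delta\rho$ has mass on $\{3\le F_\xi\le T\}$ bounded independently of $T$. Hence

$$|\mu_\xi|\big(\{F_\xi\ge T\}\big)\to0\quad\text{as }T\to\infty. \tag{15}$$

By (14) again, $A_\xi$ has bounded variation, and so it has a finite limit $A_\infty(\xi)$.

The convergence in (15) need not be uniform in $\xi$. The next lemma compensates for this.

**Lemma IV.4.** *For all observers outside a meager set of zero volume, every limit spacetime based at that observer has $\mu_\zeta=0$ for every $\zeta\in\Sigma'$.*

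**Proof:** Let $v$ be the volume measure of $h_0$. The logarithm of the density of the $h_t$-volume with respect to $v$ is $\frac12\int_0^t{\rm tr}\,\partial_{t'}h\,dt'$. By (a) and (12), its values at $x$ and $y$ differ by at most

$$C_1\int_0^td_{t'}(x,y)\,dt'\le C_2\,d_t(x,y).$$

With (a), this gives, uniformly in $t$,

$$v(B_t(x,r))\ge c(r,R)\,v(B_t(\xi,R))\qquad\text{for }x\in B_t(\xi,R). \tag{16}$$

For fixed $R$, the balls $B_t(x,R)$ shrink to $x$ as $t\to\infty$. If $t'\ge t$ and $B_{t'}(y,R)$ meets $B_t(x,R)$, then it lies in $B_t(x,3R)$, which has comparable measure by (16). The Vitali covering argument therefore applies, and Lebesgue's density theorem holds for these balls [19].

For integers $m\geq1$ and $T\geq3$, let

$$Z_{m,T}=\{\xi:|\mu_\xi|(\{F_\xi\ge T\})\le1/m\}.$$

For each $m$ these sets cover $\Sigma$, by (15). Call $\xi$ *typical* if, for each $m$, there is a $T$ such that $\xi$ is a density point of the closure $\bar Z_{m,T}$ for every integer $R$. Almost every observer is typical. The others lie in the nowhere dense sets $\partial\bar Z_{m,T}$, so they form a meager set.

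Take a limit based at a typical $\xi$, a point $\zeta\in\Sigma'$, and any $m$, with its associated $T$. By (16), for fixed $r,R$ and large $j$, every ball $B_{t_j}(x,r)\subset B_{t_j}(\xi,R)$ meets $Z_{m,T}$. So there are $\zeta_j\in Z_{m,T}$ converging to $\zeta$. Lemma IV.3 and $(\ast)$ show that $\mu_\zeta$ has total variation at most $1/m$. Since $m$ is arbitrary, $\mu_\zeta=0$. ∎

We work in such a limit spacetime until the end of the proof.

### 3. Showing that every light ray generates a horizon

By (3), each $F_\xi$ is a weak solution of a uniformly elliptic equation with Lipschitz coefficients. Schauder theory [20] gives $F_\xi\in C^{1,\alpha}$, and iteration gives smoothness, as in [12, 13]. By (a) and Lemma IV.3, each derivative is bounded uniformly in the metric $h_{F_\xi}$, and $F_\xi$ depends continuously on $\xi$ in $C^\infty_{\rm loc}$. The horizon is thus a smooth null hypersurface with $\theta=0$, whose generators have endpoint $\xi$.

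By (12), any compact subset of $\Sigma'$ lies in a small $h_t$-ball about $\xi$ when $t$ is very negative. So $\Sigma'\setminus\{\xi\}$ is an increasing union of punctured 3-balls, and is connected and simply connected. Since $F_\xi$ is a proper submersion, this set is the product of $\mathbb R$ with a horizon section. Each horizon section is therefore a 2-sphere.

**Lemma IV.5.** *Every null geodesic generates exactly one horizon.*

**Proof:** Fix $(t,x)$. The set $O=\{\xi:F_\xi(x)>t\}$ is open, nonempty and relatively compact. Its boundary therefore separates a coordinate ball, and Alexander duality gives $\check H^2(\partial O)\ne0$.

On $\partial O$ we have $F_\xi(x)=t$, and $\xi\mapsto\nabla F_\xi(x)$ maps $\partial O$ continuously into the unit sphere. This map is injective, because a direction determines a null geodesic and hence its endpoint. A proper compact subset of $S^2$ has $\check H^2=0$, so the map is onto. Uniqueness also follows from the endpoint. ∎

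For each null vector $k=\partial_t+\nu$, let $\sigma$ be the shear of the horizon that $k$ generates. It is a trace-free symmetric tensor on the plane $\nu^\perp$. Endpoints depend continuously on $k$ by (13), so $\sigma$ is continuous, as well as bounded, on the bundle of null directions.

The affinely normalized tangent is $\mathcal Ek$, where

$$\mathcal E=e^{-2\omega}\exp\left(-\tfrac12\int\partial_th(\nu,\nu)\,dt\right)\to0\quad\text{as }t\to\infty .$$

With $\theta=0$, the Raychaudhuri and Sachs equations read

$$|\sigma|^2=-{\rm Ric}(k,k),\qquad \nabla_k(\mathcal E\sigma)=-\mathcal E\,\mathcal C, \tag{17}$$

where $\mathcal C$ is the tidal Weyl tensor. The null convergence condition would now give $\sigma=0$. We have not assumed it, so suppose for a contradiction that $\sigma\not\equiv0$.

If $\mathcal C$ vanished identically, then $\mathcal E|\sigma|$ would be constant along each ray and tend to zero. So $\mathcal C\ne0$ on some open set of null directions. By (17), $\sigma\ne0$ on an open subset of it.

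Differentiating the first equation in (17) along the rays shows that $\langle\sigma,\mathcal C\rangle$ is smooth. Trace-free symmetric tensors on a plane form a two-dimensional space, so $\sigma$ has just one other component. That component is continuous and has a smooth square. It is smooth wherever it is nonzero, and also if it vanishes identically. Thus

> $(\dagger)$ $\sigma$ is smooth and nonzero on some open set of null directions.

Fix a time slice that meets this set.

### 4. Showing that the shear is smooth

Let $S_\xi$ be the section of the horizon of $\xi$ by this slice. The condition $\theta=0$ prescribes its mean curvature as a smooth function of position and normal. For $\zeta$ near $\xi$, the sphere $S_\zeta$ is the normal graph of a function $u_\zeta$ on $S_\xi$, continuous in $\zeta$ in the $C^\infty$ topology. Write $j_yu=(u(y),du(y))$. By Lemma IV.5,

$$\zeta\mapsto j_yu_\zeta\in\mathbb R^3\quad\text{is injective for each }y\in S_\xi. \tag{18}$$

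The linearized mean curvature equation is $L\phi=0$, where $L$ is the Laplacian of $S_\xi$ plus lower-order terms. We use two standard facts about it.

- By Lyapunov-Schmidt reduction, all small solutions of the nonlinear equation lie in a smooth finite-dimensional manifold $Y$ of smooth functions, with $T_0Y=\ker L$.
- By strong unique continuation [21], a nonzero element of $\ker L$ vanishes only to finite order at any point. In an isothermal coordinate $w=w_1+iw_2$, its leading Taylor term is therefore a harmonic polynomial ${\rm Re}(cw^n)$.

Call $\xi$ *regular* if a neighborhood of $\xi$ has a homeomorphic parametrization $\zeta(z)$, with $z\in\mathbb R^3$ and $\zeta(0)=\xi$, such that $u_{\zeta(z)}(y)$ is smooth in $(z,y)$ and the three functions $\partial_{z_i}u|_{z=0}$ are linearly independent. The set of regular points is open.

**Lemma IV.6.** *A regular point exists.*

**Proof:** Choose $S_\xi$ and $y_0\in S_\xi$ whose null normal lies in the set $(\dagger)$. The mean curvature and the shear together determine the second fundamental form. On a small disc about $y_0$, the Hessian of each nearby $u_\zeta$ is therefore a fixed smooth function of $(y,j_yu_\zeta)$. Integrating along radial lines shows that the restriction of $u_\zeta$ to the disc depends smoothly on $z=j_{y_0}u_\zeta$. By (18) and invariance of domain, $z$ parametrizes a neighborhood of $\xi$.

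By unique continuation, evaluations at finitely many points of the disc give linear coordinates on $\ker L$, and hence local coordinates on $Y$. So $u_{\zeta(z)}\in Y$ depends smoothly on $z$. Its $z$-derivatives are independent because their 1-jets at $y_0$ are. ∎

At a regular point, let $\mathcal V\subset\ker L$ be the span of the $z$-derivatives. For a basis $\phi_1,\phi_2,\phi_3$ of $\mathcal V$, define the Wronskian $W(y)=\det(j_y\phi_1,j_y\phi_2,j_y\phi_3)$ in an oriented frame. The space $\mathcal V$ has two properties.

**(P1)** *$W$ does not take both signs.*

Indeed, $W$ is the Jacobian at $z=0$ of the map $(z,y)\mapsto(y,j_yu_{\zeta(z)})$. By (18) this is an injective map between connected oriented 5-manifolds, so its local degree is constant.

**(P2)** *At each $y$ there is a unit trace-free symmetric tensor $e(y)$ such that*

$$|\langle e(y),\nabla^2\phi(y)\rangle|\le C\,|j_y\phi|\quad\text{for all }\phi\in\mathcal V, \tag{19}$$

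*with $C$ locally uniform in $\xi$.*

To see this, note that the square root of a smooth nonnegative function is locally Lipschitz. By (17), $|\sigma|$ is therefore a locally Lipschitz function of position and normal. Under the variation $\phi$ it changes at a rate $O(|j_y\phi|)$. Meanwhile the variation of $\sigma$ is, up to sign, the trace-free part of $\nabla^2\phi$ plus $O(|j_y\phi|)$. If $\sigma(y)\ne0$, take $e=\sigma/|\sigma|$. If $\sigma(y)=0$, the whole variation is $O(|j_y\phi|)$ and any $e$ will do. The constants involve only the ambient geometry and the uniform bounds on $S_\xi$.

**Lemma IV.7.** *If a three-dimensional subspace $\mathcal V\subset\ker L$ satisfies (P1) and (P2), then $W$ has no zeros and $\mathcal V=\ker L$.*

**Proof:** Suppose $W=0$ at $w=0$. Choose a basis of $\mathcal V$ whose leading terms $P_i={\rm Re}(c_iw^{n_i})$ are linearly independent, with $n_1\le n_2\le n_3$. Then $n_3\ge2$, since otherwise the 1-jets would be independent.

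If $n_2\le1$, a rotation and a change of basis make $(P_1,P_2)$ equal to $(1,w_1)$ or $(w_1,w_2)$. The leading term of $W$ is then a nonzero multiple of $\partial_{w_2}P_3$ or of $P_3$, respectively. Each is a nonzero homogeneous harmonic polynomial of positive degree, so it changes sign. This contradicts (P1).

If $n_2\ge2$, then for $i=2,3$ the Hessian of $\phi_i$ has size $|w|^{n_i-2}$, while its 1-jet is $O(|w|^{n_i-1})$. Let $w\to0$ along any ray in (19). The trace-free tensors $\nabla^2P_2$ and $\nabla^2P_3$ on that ray are orthogonal to a common unit tensor, so they are parallel. Thus $(c_3/c_2)w^{n_3-n_2}$ is real for all $w\neq0$. This forces $P_3\propto P_2$, another contradiction. So $W$ has no zeros.

For the second claim we use Hopf's index argument, in a linear version of the form given by Gálvez and Mira [22]. Suppose $\psi\in\ker L\setminus\mathcal V$. For each $y$ there is a unique $\phi^y\in\mathcal V$ with the same 1-jet as $\psi$ at $y$. Set

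$$Q[\psi](y)=\nabla^2(\psi-\phi^y)(y).$$

This tensor is trace-free, since $L(\psi-\phi^y)=0$, so it is the real part of a quadratic differential. The linear operator $Q$ is the Hessian plus smooth lower-order terms, and it annihilates $\mathcal V$.

At a zero $y$ of $Q[\psi]$, the function $\psi-\phi^y$ has leading term ${\rm Re}(cw^n)$ with $n\ge3$. Nearby,

$$Q[\psi]=Q[\psi-\phi^y]={\rm Re}\left(n(n-1)c\,w^{n-2}dw^2\right)+O(|w|^{n-1}).$$

Every zero is thus isolated and has positive winding number. This is impossible, because the bundle of quadratic differentials on $S^2$ has degree $-4$. ∎

Now let regular points $\xi_j$ converge to $\xi$. By elliptic estimates, $L^2$-orthonormal bases of the spaces $\mathcal V_j$ converge smoothly along a subsequence. Their limits span a three-dimensional subspace of $\ker L$ that satisfies (P1) and (P2). By Lemma IV.7, $\dim Y=3$. Invariance of domain makes the continuous injection $\zeta\mapsto u_\zeta\in Y$ a homeomorphism onto an open set, so $\xi$ is regular.

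The regular set is thus nonempty, open and closed, so it is all of $\Sigma'$. At each point, Lemma IV.7 shows that $(z,y)\mapsto(y,j_yu_{\zeta(z)})$ is a local diffeomorphism along $z=0$. Since $\sigma$ is smooth in $(z,y)$, it is smooth on the whole bundle of null directions over our slice.

### 5. Showing that the shear vanishes

At a point $x$, the shear $\sigma(\nu)$ is a trace-free symmetric tensor on $\nu^\perp=T_\nu S^2$. Its squared norm is given by (17).

**Lemma IV.8.** *Let $\sigma$ be a smooth trace-free symmetric tensor field on the round sphere $S^2\subset\mathbb R^3$. If $|\sigma(\nu)|^2$ is a quadratic form in $(1,\nu)$, then $\sigma=0$.*

**Proof:** The field is a section of a plane bundle with Euler number $\pm4$, so it has a zero. Place that zero at infinity in stereographic coordinates $X\in\mathbb R^2$. Then

$$|\sigma|^2=\frac{P(X)}{(1+|X|^2)^2},$$

where $P$ is a quadratic form in $(1,X_1,X_2,|X|^2)$. The zero at infinity removes the quartic term of $P$, and nonnegativity then removes the cubic term. Suppose $P\ne0$, and consider the rank of its quadratic part.

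- *Rank two.* The zero at infinity is nondegenerate. There is at most one other zero, also nondegenerate. The total index has absolute value at most 2.
- *Rank one.* Here $P=l^2+c$, with $l$ affine and nonconstant and $c\ge0$. If $c>0$, the only zero is at infinity. There $d\sigma\ne0$, so the index is $0$ or $\pm1$. If $c=0$, then $l/(1+|X|^2)$ is an affine function of $\nu$ that vanishes transversally on a circle. Dividing $\sigma$ by it gives a smooth section of unit length.
- *Rank zero.* Here $P$ is constant, and $|\sigma|$ is comparable to the squared distance from its only zero. The index is that of a homogeneous quadratic map, so it has absolute value at most 2.

Each case contradicts the Euler number. ∎

Lemma IV.8 contradicts $(\dagger)$, so $\sigma\equiv0$ throughout the limit spacetime. By (17), ${\rm Ric}(k,k)=0$ and $\mathcal C=0$ for every null $k$. The trace-free Ricci tensor and the Weyl tensor therefore vanish, and the curvature is constant.

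Each horizon is now totally geodesic. By the Gauss equation, its sections have Gaussian curvature equal to the ambient curvature. They are spheres, so this constant is some $H^2>0$ and their area is $4\pi/H^2$.

Finally, return to the typical observer $\xi$ in $\mathcal M$. Passing to the limit in the first identity of (14) gives $A_\infty(\xi)=4\pi/H^2$. So $H$ does not depend on the sequence $t_j$. Every sequence has a subsequence that converges smoothly to a spacetime of curvature $H^2$, which proves (11) and the remaining claims. □

**Corollary IV.9.** *Suppose in addition that time-independent symmetries of $(h_t,\omega)$ act transitively on $\Sigma$. Then the conclusion holds for every observer, with the same $H$. This covers spacetimes of every Bianchi type, including IX, and of Kantowski-Sachs type, that satisfy (a)–(d).*

**Proof:** A typical observer exists, and the symmetries carry it to every other observer. □

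## V. Discussion

Theorem IV.1 derives local homogeneity and isotropy from the second law. Finite entropy forces exponential expansion and limits how much entropy each horizon can produce. The GSL then brings the horizons to equilibrium, and only constant curvature allows all of them to be in equilibrium at once.

The two theorems are complementary. Theorem III.1 only removes hypotheses from Theorem I.1. Theorem IV.1 removes symmetry, but it adds Assumptions (a) and (b) and requires the GSL for every comoving observer. These assumptions exclude collapsing regions such as black hole interiors. Neither theorem gives a rate of convergence.

Parts 4 and 5 of the proof rely on the horizon sections being two-dimensional. We do not know whether Theorem IV.1 holds in higher dimensions without an energy condition.

## Appendix A: Worked examples

*Exceptional observers exist.* For small $\epsilon>0$, consider de Sitter space with a Bardeen-type mass profile:

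$$ds^2=-dt^2+(dr-v\,dt)^2+r^2d\Omega^2,\qquad v^2=r^2\left[1+\epsilon(1+r^2)^{-3/2}\right],\quad v\geq0.$$

In coordinates comoving with $\dot r=v$, this has the form (2) with $\omega=0$ and flat slices. The expansion rates are $v'$, $v/r$ and $v/r$. They equal $1+O(\epsilon)$ and have bounded derivatives in space and along the flow, so (a) and (b) hold. The central observer's past light cones lie in $r<1$, so (c) holds.

For null $k$ with angular part $k_\perp$,

$${\rm Ric}(k,k)=\left(\frac{v^2}{r^2}-\frac{(v^2)''}{2}\right)|k_\perp|^2=\frac{15\,\epsilon\,r^2}{2(1+r^2)^{7/2}}\,|k_\perp|^2\ge0 .$$

Light rays are redshifted, hence future complete, so the area theorem [13] gives (d) with $\delta=0$. Yet the central observer's surroundings are stationary and do not have constant curvature.

*The Hubble constant can depend on the observer.* Take $ds^2=H(x)^{-2}(-dt^2+e^{2t}dx^2)$, with $H$ smooth, positive and periodic. The horizons are those of de Sitter space, with $\theta=2k(\omega)=O(e^{-t})$. All the hypotheses hold, and the observer $\xi$ finds the Hubble constant $H(\xi)$.

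*The second law must be local.* The Bianchi I metric with $a_i=e^{H_it}$ and unequal $H_i>0$ satisfies (a)–(c). Its total horizon area is constant, because a time translation combined with a rescaling of the axes is an isometry. It never approaches constant curvature.

*One cannot conclude that $a\sim Ce^{Ht}$.* The flat Robertson-Walker metric with $a=te^t$ and $s=0$ obeys the null convergence condition. Its maximal cuts have area $4\pi(1+1/t)^{-2}$, which increases to $4\pi$. Theorem III.1 applies with $H=1$, but $ae^{-t}$ diverges.
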